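\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{conj}[theo]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\bZ}{\mathbb{Z}}

\title{The asymptotic perfect 1-factorisation theorem\\ has an explicit proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kotzig's perfect $1$-factorisation conjecture asks for a partition of the edges of $K_n$, for even $n\ge 4$, into perfect matchings any two of which form a Hamilton cycle. Cheng and Sgueglia recently found a partition in which $(1-o(1))n$ of the matchings have this property, using random sampling and the Hamilton decomposition theorem for robust expanders. We give a short proof that needs neither. For every odd prime $p$ with $n/2\le p<n$, we write down a $1$-factorisation of $K_n$ in which $p$ of the matchings pairwise form Hamilton cycles. The asymptotic result then follows from the prime number theorem.
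\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{perfect matching} of a graph is a set of edges covering each vertex exactly once, and a \emph{$1$-factorisation} is a family of perfect matchings covering each edge exactly once. Two edge-disjoint perfect matchings together form vertex-disjoint cycles that cover all the vertices. If there is just one cycle, the pair is called \emph{perfect}. The following problem was posed by Kotzig~\cite{kotzig} in 1963.

\begin{conj}
\label{conj:kotzig}
If $n\ge 4$ is even, then $K_n$ has a $1$-factorisation whose matchings are pairwise perfect.
\end{conj}

For an odd prime $p$, the conjecture is known for $n=p+1$ (Kotzig~\cite{kotzig}) and for $n=2p$ (Anderson~\cite{anderson}). In the first case one takes the vertex set $\bZ_p\cup\{u\}$ and, for each $d\in\bZ_p$, the matching that joins $u$ to $d$ and joins $d-j$ to $d+j$ for all $j\ne0$. A number of individual orders have also been settled, among them $n=56$ by Pike~\cite{pike} and $n=92$ by Maciosowski~\cite{maciosowski}. See Rosa~\cite{rosa} for a survey, and Glock, Lichev and Sgueglia~\cite{GLS} for recent work on an analogue in random graphs.

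Among the relaxations of Conjecture~\ref{conj:kotzig}, Wagner~\cite{wagner} studied how many perfect pairs a $1$-factorisation can have, while Kr\'alovi\v{c} and Kr\'alovi\v{c}~\cite{KK} required only the pairs containing one fixed matching to be perfect. Our subject is the following asymptotic version.

\begin{theo}[Cheng and Sgueglia~\cite{CS}]
\label{theo:main}
Let $\eps>0$. For every sufficiently large even $n$, some $1$-factorisation of $K_n$ contains at least $(1-\eps)n$ matchings that are pairwise perfect.
\end{theo}

The proof in~\cite{CS}, which is the only earlier one we know of, starts by constructing $p$ pairwise perfect matchings, where $p$ is a prime slightly smaller than $n$. Unless $p=n-1$, these do not extend to a $1$-factorisation. Cheng and Sgueglia therefore give up a random set of linearly many of them. They use a theorem of Alon, Pokrovskiy and Sudakov~\cite{APS} to show that the uncovered edges then form a robust expander, and they decompose this graph by the deep theorem of K\"uhn and Osthus~\cite{KO}.

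We show that it is enough to alter one of the $p$ matchings. The missing matchings can then be written down directly, and the altered one still forms a perfect pair with each of the other $p-1$. This gives the following exact statement, whose case $p=n-1$ is Kotzig's result.

\begin{theo}
\label{theo:prime}
Let $n$ be even and let $p$ be an odd prime with $n/2\le p<n$. Then some $1$-factorisation of $K_n$ contains $p$ matchings that are pairwise perfect.
\end{theo}

We prove Theorem~\ref{theo:prime} from first principles in Section~\ref{sec:prime}, and deduce Theorem~\ref{theo:main} from it and the prime number theorem in Section~\ref{sec:main}.

Several ingredients are borrowed. The matchings $M_d$ with $d\ne0$ below are those of~\cite{CS}, where their construction is credited to ChatGPT~5.4. Our proof that they are pairwise perfect is a shortened form of the double counting argument of Cheng and Sgueglia. The matchings $A_j$ are the classical ones for a complete graph of odd order, and splitting the edges on a cyclic group according to their differences is a standard device in design theory (see, for example, Stern and Lenz~\cite{SL}). What is new is the altered matching $M_0$ and the explicit completion that it allows.

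\medskip
\noindent{\bf Comment on the use of AI.} The argument in this note was found and written up by an AI model (Claude), starting from~\cite{CS}.

\section{Proof of Theorem~\ref{theo:prime}}
\label{sec:prime}

Here is the idea. Split the vertices into a copy of $\bZ_p$ and a set $R$ of odd size $n-p$. The matchings of~\cite{CS} use all the edges between the two parts, whereas every further perfect matching needs at least one such edge, by parity. So we change one matching to release all but one of its edges between the parts. Each released edge will then be completed to a perfect matching by adding, inside each part, a matching that misses only the endpoint of that edge. Table~\ref{tab:example} shows the outcome in a small case.

\begin{table}[ht]
\centering
$\begin{array}{l|cccc}
M_0    & (u_0,0)    & (u_{-1},u_1) & (4,1)   & (3,2)\\
M_1    & (u_{-1},0) & (u_0,1)      & (u_1,2) & (4,3)\\
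M_2    & (u_{-1},1) & (u_0,2)      & (u_1,3) & (0,4)\\
M_3    & (u_{-1},2) & (u_0,3)      & (u_1,4) & (1,0)\\
M_4    & (u_{-1},3) & (u_0,4)      & (u_1,0) & (2,1)\\ \hline
N_1    & (u_1,1)    & (u_{-1},u_0) & (3,0)   & (2,4)\\
N_{-1} & (u_{-1},4) & (u_0,u_1)    & (1,3)   & (0,2)
\end{array}$
\caption{The $1$-factorisation for $n=8$ and $p=5$. The first five matchings are pairwise perfect. The edges of $N_1$ and $N_{-1}$ inside $\bZ_5$ alternate along the path $1,3,0,2,4$.}
\label{tab:example}
\end{table}

\begin{proof}[Proof of Theorem~\ref{theo:prime}]
Write $p=2q+1$ and $n-p=2s+1$, so that $0\le s\le q$. Let $J:=\{-s,\dots,s\}$ and $R:=\{u_j:j\in J\}$, and take $\bZ_p\cup R$ as the vertex set of $K_n$. Edges are unordered pairs. As $p$ is odd, each edge inside $\bZ_p$ equals $(d-j,d+j)$ for exactly one $d\in\bZ_p$ and one $j\in\{1,\dots,q\}$. We call $d$ its \emph{centre} and $j$ its \emph{radius}.

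\medskip
\noindent\emph{The first $p$ matchings.} For $d\in\bZ_p\setminus\{0\}$ let
\[
M_d:=\{(u_j,d+j):j\in J\}\cup\{(d-j,d+j):s<j\le q\},
\]
and let
\[
M_0:=\{(u_0,0)\}\cup\{(u_{-j},u_j):1\le j\le s\}\cup\{(-j,j):1\le j\le q\}.
\]
These are perfect matchings, because $d-q,\dots,d+q$ lists each element of $\bZ_p$ once. They are edge-disjoint: an edge inside $\bZ_p$ can lie in $M_d$ only if its centre is $d$, an edge $(u_j,x)$ with $x\in\bZ_p$ only if $d=x-j$, and an edge inside $R$ only if $d=0$. The edges that they leave uncovered are exactly
\begin{itemize}
\item[(a)] the edges $(u_a,u_b)$ with $a\ne b$ and $a+b\ne0$;
\item[(b)] the edges inside $\bZ_p$ with non-zero centre and radius at most $s$;
\item[(c)] the edges $(u_j,j)$ with $j\in J\setminus\{0\}$.
\end{itemize}

\medskip
\noindent\emph{The remaining matchings.} For $j\in J$, let $A_j$ consist of the edges $(u_a,u_b)$ with $a\ne b$ and $a+b\equiv 2j \pmod{2s+1}$. Since $J$ is a complete set of residues modulo the odd number $2s+1$, each $A_j$ is a perfect matching of $R\setminus\{u_j\}$, and every edge inside $R$ lies in exactly one $A_j$. The edges of $A_0$ are those with $a+b=0$, so the $A_j$ with $j\ne0$ partition the edges in~(a).

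Now let $1\le j\le s$. As $2j$ generates $\bZ_p$, the edges of radius $j$ form a single cycle through all of $\bZ_p$. Deleting its edge $(-j,j)$ of centre $0$ leaves the path
\[
j,\ 3j,\ 5j,\ \dots,\ (2p-1)j=-j,
\]
which has an even number $p-1$ of edges. Its edges in even positions therefore form a perfect matching $B_j$ of $\bZ_p\setminus\{j\}$, and those in odd positions form a perfect matching $B_{-j}$ of $\bZ_p\setminus\{-j\}$. The matchings $B_{\pm1},\dots,B_{\pm s}$ partition the edges in~(b).

Consequently, the sets
\[
N_j:=A_j\cup B_j\cup\{(u_j,j)\},\qquad j\in J\setminus\{0\},
\]
are perfect matchings of $K_n$ which partition the edges in (a), (b) and~(c). Together with the $M_d$, they form a $1$-factorisation.

\medskip
\noindent\emph{The $M_d$ are pairwise perfect.} Give each vertex a weight in $\bZ_p$ by setting $w(x):=x$ for $x\in\bZ_p$ and $w(u_j):=-j$ for $j\in J$. By the definition of $M_d$, including the case $d=0$,
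\begin{equation}
\label{eq:weight}
w(x)+w(y)\equiv d\cdot|\{x,y\}\cap\bZ_p| \pmod p\qquad\text{for every }(x,y)\in M_d.
\end{equation}
Let $d,d'\in\bZ_p$ be distinct, let $C$ be any cycle of $M_d\cup M_{d'}$, and put $t:=|V(C)\cap\bZ_p|$. Both $M_d$ and $M_{d'}$ restrict to perfect matchings of $C$, and summing~\eqref{eq:weight} over each of these gives
\[
dt\equiv\sum_{v\in V(C)}w(v)\equiv d't \pmod p.
\]
Hence $p$ divides $t$. Also $t>0$, since one of $d,d'$ is non-zero and the corresponding matching has no edge inside $R$. Thus $t=p$, that is, every cycle of $M_d\cup M_{d'}$ contains all of $\bZ_p$. The cycles are vertex-disjoint, so there is only one.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}
\label{sec:main}

All that remains is to choose $p$. Let $\pi(x)$ be the number of primes not exceeding $x$. The prime number theorem (see~\cite[Theorem~6]{HW}) states that $\pi(x)=(1+o(1))\,x/\log x$ as $x\to\infty$.

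\begin{proof}[Proof of Theorem~\ref{theo:main}]
It suffices to treat $\eps<1/2$. By the prime number theorem, $\pi((1-\eps)n)/\pi(n)$ tends to $1-\eps<1$. So for every large even $n$ there is a prime $p$ with $(1-\eps)n<p\le n$. This prime is odd and satisfies $n/2<p<n$, and Theorem~\ref{theo:prime} gives the required $1$-factorisation.
\end{proof}

Any bound on gaps between primes now makes Theorem~\ref{theo:main} quantitative. For instance, Baker, Harman and Pintz~\cite{BHP} proved that $[x-x^{0.525},x]$ contains a prime for all sufficiently large $x$. By Theorem~\ref{theo:prime}, the quantity $(1-\eps)n$ in Theorem~\ref{theo:main} can therefore be improved to $n-n^{0.525}$. The argument of~\cite{CS} reaches this bound only for a family of matchings that need not extend to a $1$-factorisation.

\end{document}
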